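# A short proof of the NLS approximation for a quasilinear Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düll proved that the nonlinear Schrödinger equation describes wave packets of amplitude $\varepsilon$ for $u_{tt}=u_{xx}-u+(u^2)_{xx}$, with Sobolev error $O(\varepsilon^{3/2})$, over times of order $\varepsilon^{-2}$. We give a short, self-contained proof. One explicit local energy cancels all top-order cubic terms, and the remaining terms are removed as in a semilinear problem. The proof needs only an $H^3$ envelope instead of $H^6$.

## 1. Introduction

We consider real solutions of

$$
Lu=(u^2)_{xx},\qquad L=\partial_t^2-\partial_x^2+1,\qquad x\in\mathbb R. \tag{1}
$$

Fix $k_0>0$ and put $\omega_0=\sqrt{1+k_0^2}$, $c_g=k_0/\omega_0$, and

$$
X=\varepsilon(x-c_gt),\qquad T=\varepsilon^2t,\qquad E=\exp\big(i(k_0x-\omega_0t)\big).
$$

The NLS approximation is $\varepsilon\Psi_{NLS}=\varepsilon A(X,T)E+\mathrm{c.c.}$, where c.c. denotes the complex conjugate and

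$$
2i\omega_0A_T+\omega_0^{-2}A_{XX}=\tfrac83k_0^4|A|^2A. \tag{2}
$$

This is the equation $A_T=i\nu_1A_{XX}+i\nu_2|A|^2A$ of [3], with its coefficients written out: $\nu_1=1/(2\omega_0^3)$ and $\nu_2=-4k_0^4/(3\omega_0)$.

**Theorem 1.** *Let $s\ge3$ be real and let $k_0,C_1,T_0>0$. There exist $C_2,\varepsilon_0>0$ with the following property. Let $A\in C([0,T_0];H^s(\mathbb R,\mathbb C))$ solve (2) with $\sup_T\|A(T)\|_{H^s}\le C_1$, and let $0<\varepsilon<\varepsilon_0$. Then (1) has a solution $u\in C([0,T_0/\varepsilon^2];H^s(\mathbb R,\mathbb R))$ with*

$$
\sup_{0\le t\le T_0/\varepsilon^2}\|u(t)-\varepsilon\Psi_{NLS}(t)\|_{H^s}\le C_2\,\varepsilon^{3/2}.
$$

### Previous results

Kalyakin [11] justified the NLS approximation for systems without quasilinear quadratic terms, and Kirrmann, Schneider and Mielke [13] gave a simple proof for cubic nonlinearities. Nonresonant semilinear quadratic terms can be removed by Shatah's normal form [15]. For (1), that transformation loses a derivative.

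Theorem 1 for $s\ge6$ is due to Düll [3], whose proof is written for integer $s$. Following the modified energy method of Hunter, Ifrim, Tataru and Wong [9], he inserts the unbounded normal form into the energy. This requires high-frequency expansions of the normal form operators and formulas for their adjoints. The derivative of that energy still contains five groups of terms that lose a derivative, and a second correction is constructed to cancel them. The proof also uses an expansion of the solution through order $\varepsilon^4$, with residual $O(\varepsilon^{9/2})$, for which it refers to [6].

Related modified energies treat other equations in [2, 4, 5, 7]. For deep water waves, Ifrim and Tataru [10] showed that an $H^3$ envelope and a residual $O(\varepsilon^{7/2})$ suffice once cubic energy estimates are available. Section 2 follows their scheme. Huang, Ifrim and Tataru [8] recently proved cubic energy estimates and $H^1\times L^2$ difference bounds for general one-dimensional quasilinear Klein–Gordon equations, using paradifferential calculus. We use none of these results.

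### What is new

The contribution is the proof, which also gives the range $3\le s<6$. Let $r$ be the error and let $v=(1+\partial_x)^nr$. Our energy is

$$
\mathcal E=\int\Big[\tfrac12(1-u+\mu u_{xx})\big(v_t^2+(1+2u)v_x^2+v^2\big)+\mu u_{xt}\,v_tv_x+\tfrac12u_t\,vv_t\Big]dx,\qquad \mu=2n+3. \tag{3}
$$

It simplifies the argument in three ways.

1. It is a combination of three densities that obey exact balance laws. Its derivative therefore contains no second derivatives of $v$, and no loss of derivatives has to be repaired.
2. All cubic terms containing two factors from $\{v_t,v_x\}$ cancel. Each remaining cubic term has a derivative to spare, so it can be removed using only a lower bound for the resonance function. No unbounded normal form, symbol expansion, adjoint formula or commutator estimate occurs.
3. Its weights involve the exact solution $u$, so the self-interaction of the error is treated together with the terms linear in the error. An explicit three-term approximate solution is then enough.

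Weighting these three densities is Friedrichs' classical "$abc$" multiplier method. Solution-dependent multipliers are used for modified energies in, for example, [1]. The new point is that the mass term in (1) makes the required weights explicit derivatives of $u$.

### Notation and the one quoted result

Write $f(x)=\int\hat f(\xi)e^{i\xi x}d\xi$, $\langle\xi\rangle=\sqrt{1+\xi^2}$, $\Lambda=(1-\partial_x^2)^{1/2}$, and

$$
\|f\|_m=\|\Lambda^mf\|_{L^2},\qquad |f|_m=\int\langle\xi\rangle^m|\hat f(\xi)|\,d\xi .
$$

For $m\ge0$, the inequalities of Cauchy–Schwarz and Young give

$$
\|f\|_{L^\infty}\le|f|_0,\qquad |f|_m\lesssim\|f\|_{m+1},\qquad |fg|_m\lesssim|f|_m|g|_m,\qquad \|fg\|_m\lesssim|f|_m\|g\|_m .
$$

Let $H^\infty=\bigcap_mH^m$ and $I=[0,T_0/\varepsilon^2]$, with $0<\varepsilon<1$. Implicit constants depend only on $s,k_0,C_1,T_0$ and the Sobolev indices.

We quote only classical local existence ([12], [14, Chapter 2]). It applies because, for $|u|<1/2$, equation (1) is a symmetric hyperbolic system for $(u,u_t,u_x)$ with symmetrizer $\operatorname{diag}(1,1,1+2u)$.

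**Local existence.** *Real data $u(0),u_t(0)\in H^\infty$ with $\|u(0)\|_{L^\infty}\le1/4$ give a solution $u\in C^2([0,t_*);H^\infty)$ of (1) for some $t_*>0$. The solution extends beyond a finite $t_*$ if, on $[0,t_*)$, we have $\|u\|_{L^\infty}\le1/4$ and $\|u\|_3+\|u_t\|_2$ is bounded.*

## 2. The approximate solution

**Lemma 2.** *Under the hypotheses of Theorem 1 there is a real $U\in C^2(I;H^\infty)$ such that, with $F=(U^2)_{xx}-LU$, we have on $I$, for every $m\ge 0$,*

$$
|U|_m+|U_t|_m\lesssim\varepsilon,\qquad \|F\|_m\lesssim\varepsilon^{7/2},\qquad \|U-\varepsilon\Psi_{NLS}\|_s\lesssim\varepsilon^{3/2}. \tag{4}
$$

*Proof.* Let $P$ be the Fourier projection onto $X$-frequencies in $[-1/\varepsilon,1/\varepsilon]$, and let $a=PA$. Define

$$
U=\sum_{j=1}^3\varepsilon^ja_j(X,T)E^j+\mathrm{c.c.},\qquad a_1=a,\quad a_2=-\tfrac13(2ik_0+\varepsilon\partial_X)^2(a^2),\quad a_3=3k_0^4a^3 .
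$$

The $x$-frequencies of $U$ and $F$ lie in the fixed interval $|\xi|\le6(k_0+1)$. So it suffices to treat $m=0$.

By (2), the functions $A,A_T,A_{TT}$ are continuous and bounded in $H^3,H^1,H^{-1}$, respectively. The operator $\varepsilon\partial_X$ is uniformly bounded on functions with frequencies $O(1/\varepsilon)$. Hence the product estimates give, with norms taken in $X$,

$$
\|a_j\|_3+\|\partial_Ta_j\|_1+\varepsilon\|\partial_T^2a_j\|_0\lesssim1. \tag{5}
$$

The norm $|\cdot|_0$ is invariant under translation, dilation and multiplication by $E$. Thus (5) gives the first bound in (4).

Let $R_l$ denote any finite sum of terms $\varepsilon^lf(X,T)E^j$ in which $f$ is bounded in $L^2(dX)$ and has frequencies $O(1/\varepsilon)$. This class is preserved by $\partial_x$, and $\|R_l\|_{L^2(dx)}\lesssim\varepsilon^{l-1/2}$. By the chain rule,

$$
L(fE^j)=E^j\big[1-j^2-\varepsilon^2(2ij\omega_0\partial_T+\omega_0^{-2}\partial_X^2)-2\varepsilon^3c_g\partial_X\partial_T+\varepsilon^4\partial_T^2\big]f .
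$$

Together with (2) and (5), this gives

$$
LU=\big(-\tfrac83k_0^4\varepsilon^3P(|A|^2A)E-3\varepsilon^2a_2E^2-8\varepsilon^3a_3E^3+\mathrm{c.c.}\big)+R_4 .
$$

On the other hand,

$$
U^2=2\varepsilon^2|a|^2+\big(2\varepsilon^3\bar aa_2E+\varepsilon^2a^2E^2+2\varepsilon^3aa_2E^3+\mathrm{c.c.}\big)+R_4 .
$$

Since $\partial_x^2(\varepsilon^2|a|^2)=R_4$ and $a_2=\frac43k_0^2a^2+R_1$, we get

$$
(U^2)_{xx}=\big(-\tfrac83k_0^4\varepsilon^3|a|^2aE-3\varepsilon^2a_2E^2-8\varepsilon^3a_3E^3+\mathrm{c.c.}\big)+R_4 .
$$

The inequality $\|(1-P)f\|_0\le\varepsilon\|f\|_1$, applied to $A$ and to $|A|^2A$, shows that $P(|A|^2A)-|a|^2a=R_1$. Hence $F=R_4$, which is the second bound.

Finally, the terms $j=2,3$ of $U$ are $O(\varepsilon^{3/2})$ in $H^s(dx)$, and

$$
\|\varepsilon(A-a)E\|_{H^s(dx)}^2=2\pi\varepsilon\int_{|\xi|>1/\varepsilon}\langle k_0+\varepsilon\xi\rangle^{2s}|\hat A(\xi)|^2d\xi\lesssim\varepsilon^{2s+1}\|A\|_s^2 .
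$$

This proves the third bound. ∎

## 3. The semilinear normal form

The next lemma is the standard normal form argument [15], stated for trilinear integrals. For a sign $\sigma$, put $D_\sigma=\partial_t-i\sigma\Lambda$.

**Lemma 3.** *For any signs $\sigma_1,\sigma_2,\sigma_3$ there is a trilinear form $B$ with*

$$
|B(f,g,h)|\lesssim|f|_1\|g\|_0\|h\|_0,\qquad |B(f,g,h)|\lesssim|f|_2\|g\|_1\|h\|_{-1}, \tag{6}
$$

*such that, for all $f,g,h$ that are $C^1$ in time with values in $H^\infty$,*

$$
\int fgh\,dx=\frac d{dt}B(f,g,h)-B(D_{\sigma_1}f,g,h)-B(f,D_{\sigma_2}g,h)-B(f,g,D_{\sigma_3}h). \tag{7}
$$

*Proof.* For $\xi_1+\xi_2+\xi_3=0$, let $\phi=\sum_j\sigma_j\langle\xi_j\rangle$.

If $\sigma_2=-\sigma_3$, then $|\langle\xi_2\rangle-\langle\xi_3\rangle|\le|\xi_1|$ gives $|\phi|\ge\langle\xi_1\rangle-|\xi_1|$. If $\sigma_2=\sigma_3$, the triangle inequality for the vectors $(1,\xi_2)$ and $(1,\xi_3)$ gives $|\phi|\ge\sqrt{4+\xi_1^2}-\langle\xi_1\rangle$. In both cases

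$$
\frac1{|\phi|}\le2\langle\xi_1\rangle\le4\langle\xi_1\rangle^2\,\frac{\langle\xi_2\rangle}{\langle\xi_3\rangle}.
$$

Define

$$
B(f,g,h)=2\pi\iint\frac{\hat f(\xi_1)\hat g(\xi_2)\hat h(\xi_3)}{i\phi}\,d\xi_1d\xi_2 .
$$

Cauchy–Schwarz in $\xi_2$ gives (6), and the product rule gives (7). ∎

## 4. Proof of Theorem 1

Fix an integer $n\ge\max(5,s)$, and let $\varepsilon$ be small. Let $u$ be the smooth solution of (1) with $u(0)=U(0)$ and $u_t(0)=U_t(0)$. The error $r=u-U$ satisfies

$$
Lr=(2Ur+r^2)_{xx}+F. \tag{8}
$$

Put

$$
\rho(t)=\|r\|_{n+1}+\|r_t\|_n+\varepsilon^{3/2}.
$$

By Lemma 2, it suffices to show that $u$ exists on $I$ with $\rho\lesssim\varepsilon^{3/2}$.

We work on an interval $[0,t_1]\subset I$ on which $u$ exists and $\rho\le\varepsilon$. No constant will depend on $t_1$. On this interval, (1), (4) and (8) give

$$
|u|_3+|u_t|_2+|u_{tt}|_1\lesssim\varepsilon,\qquad |Lu|_1\lesssim\varepsilon^2,\qquad \|F\|_n\lesssim\varepsilon^2\rho,\qquad \|Lr\|_{n-1}\lesssim\varepsilon\rho. \tag{9}
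$$

We write $\equiv$ for equality up to $O(\varepsilon^2\rho^2)$. The goal is a quantity comparable to $\rho^2$ whose time derivative is $\equiv0$.

### Step 1. The differentiated equation

Let $J=(1+\partial_x)^n$ and $v=Jr$. Since $|1+i\xi|=\langle\xi\rangle$, we have $\|v\|_1=\|r\|_{n+1}$ and $\|v_t\|_0=\|r_t\|_n$.

Call $b$ a *coefficient* if it is a derivative of $U$ of order at most $n+2$, or a derivative of $r$ of order at most $n-2$, with at most one differentiation in $t$. Order zero is allowed. Every coefficient is $O(\varepsilon)$ in $L^\infty$.

Expand $J\partial_x^2(2Ur+r^2)$ by Leibniz's rule. The terms in which more than $n$ derivatives fall on a single factor $r$ add up to

$$
2u\,(\partial_x^{n+2}r+n\,\partial_x^{n+1}r)+2(n+2)u_x\,\partial_x^{n+1}r .
$$

The same is true of $2uv_{xx}+2(n+2)u_xv_x$. So applying $J$ to (8) gives, with $\kappa=1+2u$,

$$
v_{tt}-(\kappa v_x)_x+v=G,\qquad G=(2n+2)u_xv_x+Q+JF, \tag{10}
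$$

where $Q$ is a fixed linear combination of products $b\,\partial_x^jr$, with $b$ a coefficient and $j\le n$. In a product of two derivatives of $r$, we take $b$ to be the one of lower order. That order is at most $(n+2)/2<n-1$. In particular, $\|G\|_0\lesssim\varepsilon\rho$.

### Step 2. The top-order terms cancel

Let $e=\frac12(v_t^2+\kappa v_x^2+v^2)$ and $p=v_tv_x$. Multiplying (10) by $v_t$, $v_x$ and $v$ gives the exact identities

$$
\begin{aligned}
e_t&=(\kappa p)_x+u_tv_x^2+v_tG,\\
p_t&=(e-v^2)_x+u_xv_x^2+v_xG,\\
(vv_t)_t&=(\kappa vv_x)_x+v_t^2-\kappa v_x^2-v^2+vG .
\end{aligned}
$$

The energy (3) is

$$
\mathcal E=\int\big[(1+\alpha)e+\beta p+\tfrac12u_t\,vv_t\big]dx,\qquad \alpha=\mu u_{xx}-u,\quad \beta=\mu u_{xt},\quad \mu=2n+3 .
$$

By (9), the weights $\alpha,\beta,u_t$ and their first derivatives are $O(\varepsilon)$ in $L^\infty$. Hence

$$
\mathcal E=\tfrac12\big(\|r\|_{n+1}^2+\|r_t\|_n^2\big)+O(\varepsilon\rho^2). \tag{11}
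$$

Multiply each identity by its weight and integrate the flux term by parts. Using $\kappa=1+O(\varepsilon)$, $\|G\|_0\lesssim\varepsilon\rho$ and $\|JF\|_0\lesssim\varepsilon^2\rho$, we obtain

$$
\begin{aligned}
\frac d{dt}\int(1+\alpha)e\,dx&\equiv\int\big[\alpha_te-\alpha_xp+u_tv_x^2+(2n+2)u_xp+Qv_t\big]dx,\\
\frac d{dt}\int\beta p\,dx&\equiv\int\big[\beta_tp-\beta_xe+\beta_xv^2\big]dx,\\
\frac d{dt}\int\tfrac12u_t\,vv_t\,dx&\equiv\frac12\int\big[u_{tt}vv_t-u_{xt}vv_x+u_t(v_t^2-v_x^2-v^2)\big]dx .
\end{aligned}
$$

The weights were chosen so that

$$
\alpha_t-\beta_x=-u_t,\qquad \beta_t-\alpha_x+(2n+2)u_x=\mu(Lu)_x=O(\varepsilon^2).
$$

Now add the three lines. By the second relation, the terms containing $p$ are $\equiv0$. By the first, the terms with the factor $u_t$ combine to

$$
u_t\big[-e+v_x^2+\tfrac12(v_t^2-v_x^2-v^2)\big]=-u_tv^2-uu_tv_x^2,
$$

and $\int uu_tv_x^2\,dx\equiv0$. Since $u_{tt}=u_{xx}-u+O(\varepsilon^2)$, we are left with

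$$
\frac{d\mathcal E}{dt}\equiv\int\Big[Qv_t+(\mu u_{xxt}-u_t)v^2+\tfrac12(u_{xx}-u)vv_t-\tfrac12u_{xt}vv_x\Big]dx. \tag{12}
$$

Substitute $u=U+r$ and expand one undifferentiated factor $v=Jr$ in each of the last three terms. Since $3\le n-2$, the right side of (12) becomes a fixed linear combination of integrals

$$
\int b\;\partial_x^jr\;z\,dx,\qquad b\text{ a coefficient},\quad j\le n,\quad z\in\{v,v_x,v_t\}. \tag{13}
$$

In each of them the middle factor is $O(\rho)$ in $H^1$, so it has a derivative to spare.

### Step 3. The remaining terms are time derivatives

For $w=U$ or $w=r$, put $w^\sigma=\frac12(w-i\sigma\Lambda^{-1}w_t)$. Then

$$
w=w^++w^-,\qquad w_t=i\Lambda(w^+-w^-),\qquad D_\sigma w^\sigma=-\tfrac{i\sigma}2\Lambda^{-1}Lw. \tag{14}
$$

By (4), (9) and $LU=(U^2)_{xx}-F$, we have for every $m$

$$
|U^\sigma|_m\lesssim\varepsilon,\qquad |D_\sigma U^\sigma|_m\lesssim\varepsilon^2,\qquad \|r^\sigma\|_{n+1}\lesssim\rho,\qquad \|D_\sigma r^\sigma\|_n\lesssim\varepsilon\rho .
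$$

Splitting the three factors by (14) turns (13) into a sum of eight integrals $\int fgh\,dx$, one for each choice of signs. Here:

- $f$ is a Fourier multiplier of order at most $n+2$ applied to $U^{\sigma_1}$, or one of order at most $n-2$ applied to $r^{\sigma_1}$;
- $g=\partial_x^jr^{\sigma_2}$ with $j\le n$;
- $h$ is a Fourier multiplier of order at most $n+1$ applied to $r^{\sigma_3}$.

These multipliers commute with $D_\sigma$. Using $|\cdot|_m\lesssim\|\cdot\|_{m+1}$ and $\rho\le\varepsilon$, we get

$$
\begin{aligned}
|f|_2&\lesssim\varepsilon,&\qquad \|g\|_1&\lesssim\rho,&\qquad \|h\|_0&\lesssim\rho,\\
|D_{\sigma_1}f|_1&\lesssim\varepsilon^2,& \|D_{\sigma_2}g\|_0&\lesssim\varepsilon\rho,& \|D_{\sigma_3}h\|_{-1}&\lesssim\varepsilon\rho .
\end{aligned}
$$

Apply Lemma 3. Use the second bound in (6) for the last term of (7), and the first bound for the others. This gives

$$
\int fgh\,dx\equiv\frac d{dt}B(f,g,h),\qquad |B(f,g,h)|\lesssim\varepsilon\rho^2 .
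$$

Summing these finitely many terms and taking real parts, we obtain a real $C^1$ function $\mathcal B(t)$ with

$$
\frac d{dt}(\mathcal E-\mathcal B)\equiv0,\qquad |\mathcal B|\lesssim\varepsilon\rho^2. \tag{15}
$$

### Step 4. Conclusion

Let $Y=\mathcal E-\mathcal B+\varepsilon^3$. For small $\varepsilon$, (11) and (15) give

$$
\rho^2\lesssim Y\lesssim\rho^2,\qquad Y'\lesssim\varepsilon^2Y .
$$

Since $\rho(0)=\varepsilon^{3/2}$ and $\varepsilon^2t_1\le T_0$, Gronwall's inequality yields

$$
\rho(t)\le C\varepsilon^{3/2}\qquad(0\le t\le t_1),
$$

where $C$ depends only on $s,n,k_0,C_1,T_0$.

Decrease $\varepsilon_0$ so that $C\varepsilon_0^{1/2}\le1/2$ and so that (9) implies $\|u\|_{L^\infty}\le1/4$. The assumption $\rho\le\varepsilon$ then improves to $\rho\le\varepsilon/2$. By continuity and local existence, $u$ exists on all of $I$ and satisfies $\rho\le C\varepsilon^{3/2}$ there. Since $s\le n$, Lemma 2 gives

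$$
\|u-\varepsilon\Psi_{NLS}\|_s\le\|r\|_{n+1}+\|U-\varepsilon\Psi_{NLS}\|_s\le C_2\,\varepsilon^{3/2}\qquad\text{on }I .
$$

This proves Theorem 1. ∎

## References

[1] A. Ai, M. Ifrim, D. Tataru, *The time-like minimal surface equation in Minkowski space: low regularity solutions*, Invent. Math. 235 (2024).

[2] P. Cummings, C. E. Wayne, *Modified energy functionals and the NLS approximation*, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1606.00028.

[3] W.-P. Düll, *Justification of the nonlinear Schrödinger approximation for a quasilinear Klein–Gordon equation*, Comm. Math. Phys. 355 (2017); arXiv:1602.08016.

[4] W.-P. Düll, *Validity of the nonlinear Schrödinger approximation for the two-dimensional water wave problem with and without surface tension in the arc length formulation*, Arch. Ration. Mech. Anal. 239 (2021); arXiv:1907.03014.

[5] W.-P. Düll, M. Heß, *Existence of long time solutions and validity of the nonlinear Schrödinger approximation for a quasilinear dispersive equation*, J. Differential Equations 264 (2018); arXiv:1605.08704.

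[6] W.-P. Düll, G. Schneider, C. E. Wayne, *Justification of the nonlinear Schrödinger equation for the evolution of gravity driven 2D surface water waves in a canal of finite depth*, Arch. Ration. Mech. Anal. 220 (2016).

[7] M. Heß, *Validity of the nonlinear Schrödinger approximation for quasilinear dispersive systems with more than one derivative*, arXiv:2005.02051.

[8] H. Huang, M. Ifrim, D. Tataru, *Enhanced lifespan bounds for 1D quasilinear Klein–Gordon flows*, arXiv:2602.08055 (2026).

[9] J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015).

[10] M. Ifrim, D. Tataru, *The NLS approximation for two dimensional deep gravity waves*, Sci. China Math. 62 (2019); arXiv:1809.05060.

[11] L. A. Kalyakin, *Asymptotic decay of a one-dimensional wave packet in a nonlinear dispersive medium*, Math. USSR-Sb. 60 (1988).

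[12] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975).

[13] P. Kirrmann, G. Schneider, A. Mielke, *The validity of modulation equations for extended systems with cubic nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 122 (1992).

[14] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[15] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
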